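# Domain Wall Confinement at All Times in the Long-Range Quantum Ising Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power-law interactions can bind the domain walls of a quantum magnet into pairs that resemble mesons. This has been seen with trapped ions, but its theory has relied on few-wall approximations, weak-field expansions and finite-time numerics. Here we prove confinement for the full transverse-field Ising chain with couplings $J_0/r^\alpha$, in infinite volume and throughout its ordered phase. For $1<\alpha<2$, a local quench changes the magnetization and the connected correlations appreciably on only a bounded number of sites, uniformly in time. The probability of imaging a reversed region of length $R$ is at most $Ce^{-cR^{2-\alpha}}$ at every time and position. We also determine the many-body potential of any number of walls. It is the classical potential times the squared spontaneous magnetization, up to a bounded error per wall. These results follow from one inequality: the energy of a quantum state is at least the classical field energy of its magnetization profile.

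---

Quark confinement has a simple counterpart in one-dimensional magnets. If the energy of a reversed domain grows without bound with its length, the two walls enclosing it cannot separate. In the Ising chain this growth can come from a longitudinal field [1], which also suppresses the spreading of correlations after a quench [2]. Long-range couplings have a similar effect without any such field [3,4].

Tan *et al.* [5] observed the long-range mechanism in chains of up to 38 ions, and later experiments have reached string breaking [6]. These observations are usually explained by projecting onto states with one or two walls [3,4,7]. Prethermalization theory controls effective Hamiltonians that conserve the number of walls, but only in a weak transverse field and for an exponentially long, finite time [8,9]. Recently, Vasilyev and Saberi [10] argued that the interaction between walls is renormalized by the squared magnetization. Their argument, developed for $\alpha>2$, assumes a gapped phase with localized walls and decaying corrections. These approaches do not decide whether confinement survives arbitrarily long evolution once pair creation is included.

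Here we show that it does, without assuming a weak field or a spectral gap. Our tools are Gaussian domination and the chessboard estimate, which were developed to prove equilibrium long-range order [11–14]. The new step is to read them as a constraint on arbitrary excited states, including states conditioned on a measurement, and to combine this constraint with energy conservation.

We study the Hamiltonian of Ref. [5] on the infinite chain ($\hbar=1$),

$$
H=-\sum_{i<j}J_{ij}\sigma_i^x\sigma_j^x-B\sum_i\sigma_i^z,\qquad J_{ij}=\frac{J_0}{|i-j|^\alpha},\tag{1}
$$

with $J_0,B>0$ and $\alpha>1$. The vacuum $\Omega$ is the ground state selected by an infinitesimal longitudinal field, and $m=\langle\sigma^x_i\rangle_\Omega\ge0$ is the spontaneous magnetization. Energies are measured from the vacuum. A *state of energy $E$* is a unit vector with $\langle H\rangle=E<\infty$ in the Hilbert space generated from $\Omega$ by local operators.

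The basic example is the local quench $\psi_D=\prod_{i\in D}\sigma_i^z\,\Omega$, which reverses a finite set $D$ of spins. Its energy is at most the classical cost

$$
V_{\rm cl}(D)=2\sum_{i\in D,\;j\notin D}J_{ij}.
$$

We follow the magnetizations $\mu_i(t)=\langle\sigma_i^x(t)\rangle$ and the connected correlations $C_{ij}(t)=\langle\sigma_i^x(t)\sigma_j^x(t)\rangle-\mu_i(t)\mu_j(t)$. For a real profile $u$ and a number $x$, define

$$
\mathcal E(u)=\frac12\sum_{i<j}J_{ij}(u_i-u_j)^2,\qquad W(x)=\sup_\lambda\,[\lambda x+e(\lambda)-e(0)]\ge0,
$$

where $e(\lambda)$ is the ground-state energy per site in a longitudinal field $\lambda$. Thus $\mathcal E$ is the classical Ising energy and $W$ is the exact Landau potential. All proofs are in the Supplementary Materials.

**Theorem 1 (energy inequality).** *For every $\alpha>1$, every $B>0$, every state of energy $E$, and all $t$ and $j$,*

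$$
\frac1{8B}\sum_i\dot\mu_i(t)^2+\mathcal E(\mu(t))+\sum_iW(\mu_i(t))\le E,\qquad \mathcal E\big(C_{\cdot j}(t)\big)\le E+B.\tag{2}
$$

To see what this implies for the spreading of correlations, we introduce the energy scales

$$
\mathcal J=2\zeta(\alpha)J_0,\qquad \Lambda=4(1-2^{-\alpha})\zeta(\alpha)J_0,\qquad \Theta=(2-\alpha)\Lambda,\qquad g=\mathcal J+B.
$$

**Theorem 2 (confinement at all times).** *Let $1<\alpha<2$. For every state of energy $E$, every set $S$ of $R$ sites, and all $t$ and $j$,*

$$
\frac1R\sum_{i\in S}|C_{ij}(t)|\le\sqrt{\frac{2(E+B)}{\Theta R^{2-\alpha}}},\qquad
\frac1R\sum_{i\in S}|\mu_i(t)-m|\le\sqrt{\frac{2E}{\Theta R^{2-\alpha}}}.\tag{3}
$$

*In particular, at any time at most $(2E/\Theta\eta^2)^{1/(2-\alpha)}$ sites have $|\mu_i(t)-m|\ge\eta$.*

The nearest-neighbor chain behaves very differently. There a single spin flip changes the magnetization by an amount of order one on a number of sites proportional to $t$ [15]. The exponent in the magnetization bound is optimal when $m>0$: reversing an interval of $R$ sites makes its left side equal to $2m$ at energy $O(R^{2-\alpha})$.

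The kinetic term in Eq. (2) also limits how fast a domain can melt, because it gives $\sum_i[\mu_i(t)-\mu_i(0)]^2\le8BEt^2$. Most sites of a reversed domain of length $\ell$ therefore keep their sign for a time at least of order $\ell^{(\alpha-1)/2}$.

Averages could hide a growing domain whose position is uncertain. We therefore also bound the outcomes of individual measurements in the $x$ basis.

**Theorem 3 (single shots).** *Let $1<\alpha<2$ and $0<\eta\le2$. After the quench $\psi_D$, for every set $S$ of $R$ sites and every time $t$,*

$$
\Pr\nolimits_t\Big[\frac1R\sum_{i\in S}\sigma_i^x\le m-\eta\Big]\le\exp\left[\frac{V_{\rm cl}(D)-\tfrac15\eta^2\Theta R^{2-\alpha}}{g}\right].\tag{4}
$$

Suppose $m>0$, reverse an interval of length $\ell$, and image any window of $N$ sites at any later time. Take $\eta=m$ and sum Eq. (4) over the intervals in the window. With probability at least $1-1/N$, the longest interval with nonpositive total spin has length $O\big(\ell+(\ln N)^{1/(2-\alpha)}\big)$. The implied constant does not depend on time.

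We next turn to the potential between walls. Let $V(D)$ be the infimum of the energy over all states with $\mu_i=-m$ on $D$ and $\mu_i=m$ elsewhere. Let $\mathcal N_D$ be the number of walls, that is, of nearest-neighbor bonds joining $D$ to its complement.

**Theorem 4 (many-body potential).** *For every $\alpha>1$, every $B>0$ and every finite $D$,*

$$
m^2V_{\rm cl}(D)\le V(D)\le\langle H\rangle_{\psi_D}\le m^2V_{\rm cl}(D)+\kappa\,\mathcal N_D.\tag{5}
$$

*Here $\kappa=2^{(\alpha+5)/2}J_0\sqrt{B/\Lambda}/(3-\alpha)$ for $\alpha\le2$, and $\kappa=2\zeta(\alpha-1)J_0$ for $\alpha>2$.*

An interval of length $\ell$ has $V_{\rm cl}(\ell)=4J_0\sum_{r\ge1}\min(r,\ell)r^{-\alpha}$. Hence

$$
V(\ell)=\begin{cases}\dfrac{4J_0m^2}{(\alpha-1)(2-\alpha)}\,\ell^{2-\alpha}+O(1),&1<\alpha<2,\\[2mm] 4J_0m^2\ln\ell+O(1),&\alpha=2,\\[1mm] O(1),&\alpha>2.\end{cases}\tag{6}
$$

The potential is confining if and only if $\alpha\le2$ and $m>0$. In the confining range, this proves the factor $m^2$ anticipated by the clustering argument of Ref. [10]. It also shows that no bound like Eq. (3) can hold in the ordered phase for $\alpha>2$.

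The constants are useful at the couplings $\alpha=1.1$ and $B=0.75J_0$ of Ref. [5]. There $\Theta\approx20.3J_0$ and $\kappa<0.8J_0$, and Section 1.4 gives $m^2>0.994$. After two adjacent spins of the vacuum are flipped, at most ten sites of the infinite chain have negative magnetization at any one time.

Finally, we consider the number of walls produced by a global quench from the product state polarized along $x$. This state has infinite energy, so Theorems 1–3 do not apply. An elementary energy argument still gives, for $1<\alpha\le2$ and all times,

$$
1-\langle\sigma_0^x(t)\sigma_r^x(t)\rangle\le\frac{16B^2}{\mathcal J\Lambda}\,r^{\alpha-1}.\tag{7}
$$

At the same couplings, the density of walls never reaches $1\%$, and the spin correlation stays above $1/2$ out to $10^{14}$ sites.

In summary, confinement in the long-range Ising chain is an exact property of the ordered phase, with a known potential and explicit bounds valid for all times. These bounds control the size of a disturbance. They do not pin its center of mass or establish discrete meson levels. The inequalities $\mathcal E(\mu)\le E$ and $\mathcal E(C_{\cdot j})\le E+B$ also hold for every state of a finite ring with an even number of sites and any $\alpha>0$, including product states. Open chains lack the reflection symmetries we use and are not covered.

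## 1. Supplementary Materials

We write $X_i,Y_i,Z_i$ for the Pauli operators. Define $(Ku)_i=\sum_jJ_{ij}(u_i-u_j)$, so that $\mathcal E(u)=\frac12\langle u,Ku\rangle$ for finitely supported $u$. For real, finitely supported $f$, set $\Phi(f)=\sum_if_i(X_i-m)$. Note that $\sum_{j\ne i}J_{ij}=\mathcal J$.

### 1.1 Gaussian Domination on a Ring

Place an even number $L$ of spins on a circle and couple them through their chord distance,

$$
J^L_{ij}=J_0\left|\frac L\pi\sin\frac{\pi(i-j)}L\right|^{-\alpha},\qquad\alpha>0.
$$

Define $H_L$, $K_L$ and $\mathcal E_L$ with these couplings. Let $Le_L(\lambda)$ be the lowest eigenvalue of $H_L-\lambda\sum_iX_i$. The following lemma combines the chessboard argument of Ref. [13] with the ground-state reflection argument of Ref. [14].

**Lemma 1.** *For all real sequences $u$ and $\lambda$,*

$$
H_L-\sum_i\big[(K_Lu)_i+\lambda_i\big]X_i+\mathcal E_L(u)\ \ge\ \sum_ie_L(\lambda_i).\tag{S1}
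$$

*Proof.* Write $a_i=(u_i,\lambda_i)$, and let $F(a)$ be the lowest eigenvalue of the left side. Put $\phi_i=X_i-u_i$ and $\mathcal J_L=\sum_{j\ne i}J^L_{ij}$. Up to a constant independent of $a$, the left side equals

$$
\sum_i\Big(\tfrac12\mathcal J_L\phi_i^2-BZ_i-\lambda_iX_i\Big)-\sum_{i<j}J^L_{ij}\phi_i\phi_j.
$$

Cut the ring through two opposite bonds. Number the sites of each half $1,\dots,L/2$ starting from the same cut, and write $a=(b,c)$ for the data on the two halves. The operator takes the form

$$
P_b\otimes1+1\otimes P_c-\sum_{i,j}M_{ij}\,\phi_i^b\otimes\phi_j^c,
$$

where $P_b$ and $P_c$ collect the terms within each half. The matrix $M_{ij}$ is a positive multiple of $\sin^{-\alpha}(x_i+x_j)$, with $x_i=\pi(i-\frac12)/L\in(0,\pi/2)$. It is positive semidefinite, because

$$
\sin^{-\alpha}(x+y)=\frac{(\cos x\cos y)^{-\alpha}}{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}e^{-s\tan x}e^{-s\tan y}\,ds.
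$$

The cross term is therefore $-\sum_nA_n^b\otimes A_n^c$, and all matrices involved are real and symmetric.

View a real normalized ground state as a matrix with singular value decomposition $\psi=O_1dO_2^T$. Set $\psi_1=O_1dO_1^T$ and $\psi_2=O_2dO_2^T$. Both halves of $\psi_1$ have the reduced state of the left half of $\psi$, and both halves of $\psi_2$ have that of the right half. Moreover,

$$
\begin{aligned}
\langle A_n^b\otimes A_n^c\rangle_\psi&=\sum_{p,q}d_pd_q\,(O_1^TA_n^bO_1)_{pq}(O_2^TA_n^cO_2)_{pq}\\
&\le\tfrac12\langle A_n^b\otimes A_n^b\rangle_{\psi_1}+\tfrac12\langle A_n^c\otimes A_n^c\rangle_{\psi_2}.
\end{aligned}
$$

The variational principle gives $F(b,c)\ge\frac12[F(b,b)+F(c,c)]$. The function $\Delta(a)=F(a)-\sum_ie_L(\lambda_i)$ obeys the same inequality.

Now minimize $\Delta$ over the finitely many sequences whose entries are drawn from the given $a_i$. Both reflections of a minimizer are minimizers. Choose a minimizer with the longest run of equal consecutive entries, and call its length $n$. If $n<L$, reflecting at an end of the run gives a minimizer with a run of length at least $\min(2n,L)>n$, a contradiction. So some minimizer is constant, and $\Delta=0$ on constant sequences. ∎

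Taking $\lambda=0$ and $u=\mu$ shows that $\mathcal E_L(\mu)\le\langle H_L\rangle-Le_L(0)$ in every state of the ring.

### 1.2 The Vacuum of the Infinite Chain

Let $\alpha>1$. At distances up to $L/2$, the ring couplings are at most $(\pi/2)^\alpha J_{ij}$, and they converge to $J_{ij}$. Each row of couplings thus converges in $\ell^1$. The functions $e_L$ converge locally uniformly to the energy density $e$, which is even and concave. The spontaneous magnetization is $m=-e'(0^+)$. It follows that $W=0$ on $[-m,m]$, and that $W$ is positive and nondecreasing for $x>m$.

Choose $h_n\downarrow0$ and even $L_n\to\infty$ with $|e_{L_n}-e|\le h_n^2$ on $[-1,1]$. By the Perron–Frobenius theorem, $H_n=H_{L_n}-h_n\sum_iX_i$ has a unique, translation-invariant ground state $\Omega_n$. By the variational principle, its magnetization lies between

$$
\frac{e_{L_n}(0)-e_{L_n}(h_n)}{h_n}\qquad\text{and}\qquad\frac{e_{L_n}(h_n)-e_{L_n}(2h_n)}{h_n},
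$$

and both tend to $m$. We define the vacuum as a subsequential limit of these states on local operators, and work in its GNS Hilbert space.

We use a standard fact about pair interactions with $\sup_i\sum_j|J_{ij}|<\infty$: the infinite-volume dynamics exists, and local operators are analytic for its generator (Ref. [16], Theorem 6.2.4). Consequently $H\Omega=0$ and $HQ\Omega=[H,Q]\Omega$ for local $Q$, and these vectors form a core for $H$. Since $[H,Q]$ is bounded, local operators preserve finite energy.

Let $u$ and $\lambda$ have finite support. Apply Eq. (S1) with fields $h_n+\lambda_i$ to the vector $Q\Omega_n$. Its energy above the ground state of $H_n$ is $\langle Q^\dagger[H_n,Q]\rangle_{\Omega_n}$, which converges to $\langle Q\Omega,HQ\Omega\rangle$. Also $K_{L_n}u\to Ku$ in $\ell^1$, and $\sum_i(Ku)_i=0$. We obtain

$$
H\ \ge\ \sum_i(Ku)_i(X_i-m)-\mathcal E(u)+\sum_i\big[\lambda_iX_i+e(\lambda_i)-e(0)\big].\tag{S2}
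$$

The right side is bounded, so the inequality extends from the core to all states of finite energy.

**Lemma 2.** *$X_i\to m$ in the weak operator topology as $|i|\to\infty$.*

*Proof.* Set $u=0$ in Eq. (S2) and optimize over $\lambda$. This gives $\sum_iW(\mu_i)\le E$, so $\limsup_{|i|\to\infty}\mu_i\le m$ in every state of finite energy. Such states are dense, so every weak limit point $T$ of $m-X_i$ is a positive operator. Since $\langle T\rangle_\Omega=0$, we have $T\Omega=0$. Since $T$ commutes with all local operators, $T=0$. ∎

In particular, $\mu_i-m\to0$ and $C_{ij}\to0$ as $|i|\to\infty$, in every state and for every fixed $j$.

### 1.3 The Energy Inequality

We prove Theorem 1. Energy is conserved, so it suffices to treat one state of energy $E$.

*Static terms.* Put $\delta_i=\mu_i-m$, and define the truncation

$$
\delta^\varepsilon_i=\operatorname{sgn}(\delta_i)\max(|\delta_i|-\varepsilon,0).
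$$

It has finite support by Lemma 2. Truncation is nondecreasing and 1-Lipschitz, so

$$
\langle K\delta^\varepsilon,\delta\rangle=\sum_{i<j}J_{ij}(\delta^\varepsilon_i-\delta^\varepsilon_j)(\delta_i-\delta_j)\ge2\mathcal E(\delta^\varepsilon).
$$

Insert $u=\delta^\varepsilon$ in Eq. (S2), optimize over $\lambda$, and let $\varepsilon\to0$. Fatou's lemma gives

$$
\mathcal E(\mu)+\sum_iW(\mu_i)\le E.\tag{S3}
$$

*Kinetic term.* Let $y_i=\langle Y_i\rangle$, $z_i=\langle Z_i\rangle$ and $\rho_i=(y_i^2+z_i^2)^{1/2}\le1$. The Heisenberg equation gives $\dot\mu_i=2By_i$. Rotate spin $i$ about the $x$ axis so that $(y_i,z_i)$ becomes $(0,\rho_i)$. This preserves $\mu$ and the Ising energy, and lowers the total energy by

$$
B(\rho_i-z_i)\ge\tfrac12B(\rho_i^2-z_i^2)=\frac{\dot\mu_i^2}{8B}.
$$

Apply Eq. (S3) after rotating any finite set of spins, and let the set grow. This proves the first inequality in Eq. (2).

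*Correlations.* Measure $X_j$, with projectors $\Pi_\pm=(1\pm X_j)/2$ and outcome probabilities $p_\pm$. If either probability vanishes, then $C_{\cdot j}=0$. Otherwise let $E_\pm$ and $\mu^\pm$ be the energies and profiles of the two conditional states. Since $\sum_\pm\Pi_\pm H\Pi_\pm=H+BZ_j$, we have $p_+E_++p_-E_-=E+Bz_j$. Direct expansion gives

$$
C_{ij}=2p_+p_-(\mu_i^+-\mu_i^-),\qquad \sum_\pm p_\pm\mathcal E(\mu^\pm)=\mathcal E(\mu)+p_+p_-\mathcal E(\mu^+-\mu^-).
$$

Apply Eq. (S3) to both conditional states and use $4p_+p_-=1-\mu_j^2$. Then

$$
\mathcal E(C_{\cdot j})\le(1-\mu_j^2)(E+Bz_j)\le E+B.\tag{S4}
$$

This completes the proof. The measurement argument applies unchanged on the ring. ∎

### 1.4 Spatial Averages

The Fourier symbol of $K$ is $K(k)=2J_0\sum_{r\ge1}r^{-\alpha}(1-\cos kr)$, and $K(\pi)=\Lambda$.

**Lemma 3.** *For $\alpha>1$ and $|k|\le\pi$, we have $K(k)\ge\Lambda|\sin(k/2)|^{\alpha-1}\ge\Lambda(|k|/\pi)^{\alpha-1}$.*

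*Proof.* Let $s=|\sin(k/2)|>0$. Summing geometric series gives

$$
2\sum_{r\ge1}e^{-xr}(1-\cos kr)=\frac{s^2\coth(x/2)}{\sinh^2(x/2)+s^2}.
$$

Integrate against $J_0x^{\alpha-1}dx/\Gamma(\alpha)$ and substitute $\sinh(x/2)=sv$:

$$
K(k)=\frac{2J_0}{\Gamma(\alpha)}\int_0^\infty\frac{[2\operatorname{arsinh}(sv)]^{\alpha-1}}{v(1+v^2)}\,dv.
$$

Concavity gives $\operatorname{arsinh}(sv)\ge s\operatorname{arsinh}v$ and $s\ge|k|/\pi$. ∎

Suppose $|f_i|\le1$ and $f$ is supported on $R$ sites. Then $|\hat f|^2\le R^2$ and $\int|\hat f|^2dk/2\pi\le R$. Under these constraints, the integral of $|\hat f|^2$ against a decreasing function of $|k|$ is largest when $|\hat f|^2=R^2$ on $|k|\le\pi/R$. Thus, for $0\le\gamma<1$,

$$
\int_{-\pi}^{\pi}|\hat f|^2\Big(\frac{|k|}\pi\Big)^{-\gamma}\frac{dk}{2\pi}\le\frac{R^{1+\gamma}}{1-\gamma}.\tag{S5}
$$

For $1<\alpha<2$, Lemma 3 then yields

$$
\chi(f):=\int_{-\pi}^\pi\frac{|\hat f|^2}{K}\,\frac{dk}{2\pi}\le\frac{R^\alpha}\Theta.\tag{S6}
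$$

Let $v$ be a real sequence that vanishes at infinity. The Cauchy–Schwarz inequality in Fourier space gives $\langle f,v^\varepsilon\rangle^2\le2\chi(f)\mathcal E(v^\varepsilon)$. Since $\mathcal E(v^\varepsilon)\le\mathcal E(v)$, letting $\varepsilon\to0$ gives

$$
\langle f,v\rangle^2\le2\chi(f)\,\mathcal E(v).\tag{S7}
$$

Take $v=C_{\cdot j}(t)$ or $v=\mu(t)-m$, and take $f_i=\operatorname{sgn}v_i$ on $S$ and zero elsewhere. Equations (2), (S6) and (S7) prove Theorem 2. ∎

We also obtain a bound on $m$. Apply Eqs. (S4) and (S7) to the vacuum, with $f$ supported on the single site $j$. Since $C_{jj}=1-m^2$ and $z_j\le\sqrt{1-m^2}$, we find $(1-m^2)^2\le2B(1-m^2)^{3/2}/\Theta$. Hence $m^2\ge1-(2B/\Theta)^2$, which gives the value quoted in the main text.

### 1.5 Single-Shot Statistics

We prove Theorem 3 using exponential weights, in the manner of Davies' heat kernel bounds [17]. Let $f=-\mathbf 1_S$, $\Phi=\Phi(f)$, $\chi=\chi(f)$ and $\tau=1/(4g)$. Equations (S3) and (S7) give $\langle\Phi\rangle^2\le2\chi\langle H\rangle$ in every state of finite energy. Therefore

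$$
b\,\Phi-H\le\tfrac12b^2\chi\qquad\text{for all real }b.\tag{S8}
$$

Conjugation by $e^{b\Phi}$ replaces $Z_i$ by $Z_ie^{-2bf_iX_i}$ and leaves the Ising terms unchanged. The Hermitian part of $e^{b\Phi}He^{-b\Phi}$ is thus

$$
H-B(\cosh2b-1)\sum_{i\in S}Z_i\ \ge\ H-BR(\cosh2b-1).
$$

Fix $0<s\le1$ and a nonzero vector $\xi$ in the domain of $H$. Set $\xi_v=e^{(sv/\tau)\Phi}e^{-vH}\xi$ for $0\le v\le\tau$. The last two inequalities give

$$
\frac d{dv}\ln\|\xi_v\|\le\frac{s^2\chi}{2\tau^2}+BR\Big(\cosh\frac{2sv}\tau-1\Big).
$$

Integrate over $v$, and use $\sinh(2s)/(2s)-1\le s^2$ for $s\le1$. Since $\Theta\le\Lambda\le2g$, we have $2B\tau R\le R/2\le gR^\alpha/\Theta$. Together with Eq. (S6), this gives

$$
\|e^{s\Phi}e^{-\tau H}\|^2\le\exp\big[s^2(\chi/\tau+2B\tau R)\big]\le\exp\big[5gs^2R^\alpha/\Theta\big].
$$

The expectation of $e^{2\tau H}$ is conserved. Apply Markov's inequality to $e^{2s\Phi}$, with $s=\eta\Theta R^{1-\alpha}/(5g)<1$. For any initial state,

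$$
\Pr\nolimits_t[\Phi\ge\eta R]\le\langle e^{2\tau H}\rangle\,\exp\Big[-\frac{\eta^2\Theta R^{2-\alpha}}{5g}\Big].\tag{S9}
$$

It remains to bound the prefactor for $\psi_D$, which we do with a nested-commutator estimate of the kind used in Ref. [18]. Reversing $D$ maps $H$ to $H+U$, where

$$
U=2\sum_{i\in D,\;j\notin D}J_{ij}X_iX_j.\tag{S10}
$$

If $Q$ acts on $n$ sites, then $[H,Q]$ is a sum of operators on at most $n+1$ sites, whose norms add up to at most $2gn\|Q\|$. Hence $\|\mathrm{ad}_H^nU\|\le(2g)^n(n+1)!\,V_{\rm cl}(D)$. The series $U(v)=\sum_nv^n\,\mathrm{ad}_H^nU/n!$ converges for $|v|<1/(2g)$, and

$$
\|U(v)\|\le\frac{V_{\rm cl}(D)}{(1-2g|v|)^2}.
$$

Let $T(v)$ solve $T'(v)=T(v)U(v)$ with $T(0)=1$ in this disk. For imaginary $v$, the interaction picture gives $e^{v(H+U)}\Omega=T(v)\Omega$. The right side is analytic, so the identity extends to $v=\tau$. Thus

$$
\langle e^{2\tau H}\rangle_{\psi_D}=\|T(\tau)\Omega\|^2\le\exp\Big[2\int_0^\tau\|U(v)\|\,dv\Big]\le e^{V_{\rm cl}(D)/g}.
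$$

Substituting in Eq. (S9) proves Theorem 3. ∎

### 1.6 The Domain Wall Potential

We prove Theorem 4. The profile $m(1-2\cdot\mathbf 1_D)$ has $\mathcal E=m^2V_{\rm cl}(D)$, so Eq. (S3) gives the lower bound. The state $\psi_D$ has this profile, which gives the middle inequality.

For the upper bound, let $G_r=\langle X_0X_r\rangle_\Omega-m^2$. Griffiths' second inequality states that $\langle X_iX_j\rangle\ge\langle X_i\rangle\langle X_j\rangle$ for ferromagnetic couplings and nonnegative longitudinal fields [19]. It passes to the states $\Omega_n$ through the Trotter formula, so $G_r\ge0$.

At most $r\mathcal N_D$ pairs at distance $r$ join $D$ to its complement, since each such pair straddles a wall. By Eq. (S10),

$$
\langle H\rangle_{\psi_D}=\langle U\rangle_\Omega\le m^2V_{\rm cl}(D)+2J_0\,\mathcal N_D\sum_{r\ge1}r^{1-\alpha}G_r.\tag{S11}
$$

For $\alpha>2$, the bound $G_r\le1$ finishes the proof.

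For $1<\alpha\le2$ we need an infrared bound of the standard type [12,14], which we derive from Eq. (S2). For real, finitely supported $f$,

$$
\langle\Phi(f)H\Phi(f)\rangle_\Omega=\tfrac12\big\langle[\Phi(f),[H,\Phi(f)]]\big\rangle_\Omega=2B\langle Z_0\rangle_\Omega\|f\|_2^2\le2B\|f\|_2^2.
$$

Evaluate Eq. (S2) in the vector $(1+\varepsilon\Phi(f))\Omega$, with $\lambda=0$ and with $\varepsilon u$ in place of $u$. The terms of order $\varepsilon^2$ give $2B\|f\|_2^2\ge2\langle Ku,G*f\rangle-\mathcal E(u)$. Optimizing the scale of $u$ yields

$$
\langle Ku,G*f\rangle^2\le B\,\|f\|_2^2\,\langle u,Ku\rangle.
$$

Write $G_r=\int e^{ikr}d\nu(k)$, with $\nu$ a positive even measure. It has no atom at $k=0$, because $G_r\to0$ by Lemma 2. By uniform approximation, the last inequality holds whenever $\hat f$ and $\hat u$ are continuous, real and even. Choose $\hat f=K^{-1/4}\varphi$ and $\hat u=K^{-3/4}\varphi$, where $\varphi$ is such a function and vanishes near $0$. Then $\int\varphi^2d\nu\le\int\varphi^2\sqrt{B/K}\,dk/2\pi$, and so

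$$
d\nu\le\sqrt{B/K(k)}\;\frac{dk}{2\pi}.
$$

Lemma 3 and Eq. (S5) with $\gamma=(\alpha-1)/2$ now bound the variance of a block of $R$ spins:

$$
\sum_{|r|<R}(R-|r|)G_r\le c_0R^{(1+\alpha)/2},\qquad c_0=\frac2{3-\alpha}\sqrt{\frac B\Lambda}.
$$

Taking $R=2n$ and using $G_r\ge0$ gives $\sum_{r=1}^nG_r\le c_0(2n)^{(\alpha-1)/2}$. Therefore

$$
\sum_{r\ge1}r^{1-\alpha}G_r=(\alpha-1)\int_1^\infty x^{-\alpha}\sum_{1\le r\le x}G_r\;dx\le2^{(\alpha+1)/2}c_0.
$$

Inserting this in Eq. (S11) gives the stated $\kappa$. Equation (6) follows by comparing the sum for $V_{\rm cl}(\ell)$ with an integral. ∎

### 1.7 Domain Walls After a Global Quench

We prove Eq. (7). The evolved state is translation invariant. Let $c_r=\langle X_0X_r\rangle$ and $z=\langle Z_0\rangle$ at time $t$. Conservation of the energy per site gives

$$
J_0\sum_{r\ge1}r^{-\alpha}(1-c_r)=Bz.
$$

The operators $Z_0$ and $X_0X_r$ anticommute and square to one. So $z^2+c_r^2\le1$, and $1-c_r\ge z^2/2$. It follows that $\mathcal Jz^2/4\le Bz$, or $z\le4B/\mathcal J$.

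Write $c_r=\int e^{ikr}d\nu_t(k)$ with $\nu_t$ a probability measure. Then $\int K\,d\nu_t=2Bz\le8B^2/\mathcal J$. By Lemma 3,

$$
1-\cos kr\le2|\sin(kr/2)|^{\alpha-1}\le2r^{\alpha-1}|\sin(k/2)|^{\alpha-1}\le\frac{2r^{\alpha-1}}\Lambda K(k).
$$

Integrating against $\nu_t$ gives Eq. (7). The density of walls is $(1-c_1)/2$. ∎
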